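\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\title{The Gerhardt--Urbas theorem for the inverse fractional mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\PV}{\mathrm{PV}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}

\begin{document}
\maketitle

\begin{abstract}
We show that a star-shaped hypersurface with positive fractional mean curvature $H$ of order $s$, expanding with speed $1/H$, stays smooth for all time and becomes round after rescaling. The same holds for the speed $H^{-\beta}$ up to the scale invariant power $\beta=1/s$. Below that power, Lipschitz star-shaped sets become smooth instantly, and the weak flow of any bounded $C^2$ domain is smooth after an explicit time.
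\end{abstract}

\section{Introduction}

The basic theorem on expanding curvature flows is due to C.~Gerhardt \cite{Ge} and J.~Urbas \cite{Ur}. It says that a closed, star-shaped, strictly mean convex hypersurface moving by the inverse of its mean curvature remains smooth forever and converges to a sphere after rescaling. Other powers of the curvature are treated in \cite{Ge2}. G.~Huisken and T.~Ilmanen constructed a weak flow for general domains \cite{HI1} and showed that it is eventually smooth \cite{HI2}. The question we address is whether these regularity theorems remain true for the fractional mean curvature of \cite{CRS}. We prove that they do, in every dimension and for every order.

The contracting flow by fractional mean curvature has been studied extensively. Level set solutions are constructed in \cite{Im,CMP}, geometric estimates are derived in \cite{SV}, and short time existence is proved in \cite{JL,AFW}. There are long time regularity results for entire graphs \cite{CN} and for convex sets under a volume constraint \cite{CSV,JL2}. Eventual regularization of a set trapped between two half spaces is shown in \cite{Ca}. In all these problems the speed is finite where the curvature vanishes. We know of no earlier result on smooth solutions of an inverse nonlocal curvature flow.

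Fix $n\geq1$ and $s\in(0,1)$. The fractional mean curvature of a smooth open set $E\subset\R^{n+1}$ at $x\in\partial E$ is
\begin{equation}\label{e:H}
H_E(x)=\PV\int_{\R^{n+1}}\frac{\chi_{E^c}(y)-\chi_E(y)}{|x-y|^{n+1+s}}\,dy .
\end{equation}
It is homogeneous of degree $-s$, and $H_F(x)\geq H_E(x)$ if $F\subset E$ and $x$ lies on both boundaries. We denote by $h>0$ the curvature of the unit ball. We study families of sets $E_t$ whose outward normal velocity is
\begin{equation}\label{e:main}
V=H^{-\beta},\qquad 0<\beta\leq 1/s .
\end{equation}
The inverse fractional mean curvature flow is the case $\beta=1$. Throughout the paper
\[ \sigma=1+s,\qquad p=1-s\beta\geq0 . \]
A ball evolves by $R'=h^{-\beta}R^{1-p}$. For $\beta>1/s$ it would reach infinity in finite time, so \eqref{e:main} is the full range in which solutions can exist for all time.

\begin{thm}\label{t:main}
Let $0<\beta\leq1/s$. Let $E$ be a bounded open set with smooth boundary and outer normal $\nu$, such that $x\cdot\nu>0$ and $H>0$ on $\partial E$. Then \eqref{e:main} has a unique smooth solution $E_t$, $0\leq t<\infty$, with $E_0=E$, and both inequalities are preserved. If $R(t)=\max_{\partial E_t}|x|$, then $R(t)\to\infty$ and $\partial E_t/R(t)$ converges smoothly to the unit sphere. The distance in $C^k$ is at most $C_kR(t)^{-\delta}$, with $\delta>0$ independent of $k$.
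\end{thm}

For a general open set $E$ the speed should be read as $+\infty$ where $H\leq0$. The weak flow $\M_t(E)$ that we use is De Giorgi's minimal barrier, which is defined in Section \ref{s:weak}. It agrees with the smooth solution whenever there is one.

\begin{thm}\label{t:weak}
Let $0<\beta<1/s$, for instance $\beta=1$, and let $E$ be a nonempty bounded open set.
\begin{enumerate}
\item If $E$ is star-shaped with respect to every point of some ball, then $\M_t(E)$ is a smooth solution of \eqref{e:main} for all $t>0$. If $E$ is convex, then $\partial\M_t(E)\to\partial E$ in the Hausdorff distance as $t\to0$.
\item If $E\subset B_{\rho_1}$ is a union of open balls of radius $\rho_0$, then $\M_t(E)$ is a smooth solution of \eqref{e:main} for all
\[ t>T_*=\frac{h^\beta\rho_1}{(1-s\beta)\,\rho_0^{s\beta}} . \]
\end{enumerate}
In both cases $\M_t(E)$ becomes round as in Theorem \ref{t:main}.
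\end{thm}

The second part applies to every bounded $C^2$ domain, whatever its topology or the sign of its curvature. The first part has no counterpart for the classical inverse mean curvature flow, where corners survive for a positive time \cite{CH}. It also fails for $\beta=1/s$, as we explain at the end of the paper.

The classical proofs bound the second fundamental form by the maximum principle and then apply Krylov's estimates. We have no such bound here. Our substitute has two steps. First, an integration by parts bounds the averages of $H$, and the nonlocal term in the linearized equation turns this into a pointwise bound. This way of passing from an integral bound to a pointwise one was used by L.~Caffarelli and L.~Silvestre for concave integro-differential equations \cite[Section 6]{CS}. Second, we show that bounded curvature implies smoothness. The obstacle is that the linearized kernel is not even, and its odd part produces a drift that is not controlled by $\sup|H|$. We show that the norm we want to estimate is bounded by a small power of the drift, which in turn is linear in that norm.

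\section{The equation for a radial graph}\label{s:graph}

In this section we write the flow as an equation on the sphere and compute its linearization. We denote by $\norm{\cdot}_\gamma$ the norm of $C^\gamma(S^n)$. The exponent $\alpha$ always lies in $(0,1-s)$, so that $C^{\sigma+\alpha}=C^{1,s+\alpha}$.

Let $E=\{r\theta:\theta\in S^n,\ 0\leq r<e^{\vp(\theta)}\}$. In \eqref{e:H} put $x=e^{\vp(\theta)}\theta$, $y=e^{\vp(\theta)+\tau}\omega$ and $d=|\omega-\theta|$. Then $|x-y|^2=e^{2\vp(\theta)+\tau}(4\sinh^2\frac\tau2+d^2)$, and $y\in E$ exactly when $\tau<\vp(\omega)-\vp(\theta)$. Comparing with the unit ball we get
\begin{equation}\label{e:Hgraph}
e^{s\vp(\theta)}H(\theta)=h-2\,\PV\int_{S^n}P\big(\vp(\omega)-\vp(\theta),d\big)\,d\omega ,
\end{equation}
where
\[
P(\tau,d)=\int_0^\tau\kappa(\tau',d)\,d\tau',\quad
\kappa=e^{(n+1-s)\tau/2}\kappa_0,\quad
\kappa_0=\big(4\sinh^2\tfrac\tau2+d^2\big)^{-\frac{n+\sigma}2}.
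\]
Let $P_0$ be the corresponding primitive of $\kappa_0$. It is odd in $\tau$. When $|\tau|\leq C d$, both $\kappa$ and $\kappa_0$ are comparable to $d^{-n-\sigma}$, and
\begin{equation}\label{e:P0}
|P_0|\leq Cd^{-n-s},\qquad |P-P_0|\leq Cd^{1-n-s}.
\end{equation}
The last bound is integrable on $S^n$.

Let $G$ be a smooth function with $G>0$ and $G'<0$. With $W=\sqrt{1+|\nabla\vp|^2}$, the flow $V=G(H)$ becomes
\begin{equation}\label{e:flow}
\vp_t=\F[\vp]:=e^{-\vp}\,W\,G(H).
\end{equation}
We always write $\psi=\F[\vp]$. The linearization is
\begin{align}
\F'[\vp]v&=a\,L_\vp v+b\cdot\nabla v-\ell v,\label{e:lin}\\
L_\vp v(\theta)&=\PV\int_{S^n}(v(\omega)-v(\theta))\,\kappa\big(\vp(\omega)-\vp(\theta),d\big)\,d\omega,\notag
\end{align}
with
\[
a=2e^{-\sigma\vp}W|G'(H)|,\qquad b=\frac{\psi\nabla\vp}{W^2},\qquad
\ell=\psi\Big(1-\frac{sH|G'(H)|}{G(H)}\Big).
\]
Equation \eqref{e:flow} is invariant under time translations and rotations. Hence $v_t=\F'[\vp]v$ holds for $v=\psi$, and also for $v=X\vp$ when $X$ is an infinitesimal rotation.

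For local estimates we use finitely many gnomonic charts $\Theta:\R^n\to S^n$, chosen so that the sets $\Theta(B_{1/2})$ cover the sphere. We identify functions with their pullbacks. Write $e=y/|y|$ and $D_yv(x)=(v(x+y)-v(x))/|y|$. If $J$ is the Jacobian of the chart, then
\[
\kappa\big(|y|\xi,|\Theta(x+y)-\Theta(x)|\big)J(x+y)=|y|^{-n-\sigma}A(x,|y|,e,\xi).
\]
The function $A(x,r,e,\xi)$ is smooth and positive up to $r=0$, where it equals $J(x)(\xi^2+|D\Theta(x)e|^2)^{-(n+\sigma)/2}$. This is even in $(e,\xi)$. Setting $\bar A=\int_0^\xi A$, for $x\in B_3$ we have
\begin{equation}\label{e:Hchart}
e^{s\vp}H=-2\,\PV\int_{B_1}\bar A(x,|y|,e,D_y\vp)\,\frac{dy}{|y|^{n+s}}+f_0(x).
\end{equation}
The term $f_0$ contains $h$ and the nonsingular part of the integral. Its Lipschitz norm is controlled by that of $\vp$.

\begin{lemma}\label{l:odd}
Let $Q(x,r,e,\xi)$ be smooth, with $\xi\in\R^k$, and assume that $Q(x,0,-e,-\xi)=-Q(x,0,e,\xi)$. If $u\in C^{\sigma+\alpha}(B_4;\R^k)$ and $|\nabla u|\leq\Lambda$, then
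\[
\Big\Vert\PV\int_{B_1}Q(x,|y|,e,D_yu)\frac{dy}{|y|^{n+s}}\Big\Vert_{C^\alpha(B_3)}\leq C(\Lambda)\big(1+\norm{u}_{C^{\sigma+\alpha}(B_4)}\big).
\]
\end{lemma}

\begin{proof}
By oddness we may replace the integrand by
\[ Z(x,y)=Q(x,|y|,e,D_yu)-Q(x,0,e,e\cdot\nabla u(x)). \]
Let $M=1+\norm u_{C^{\sigma+\alpha}}$. Since $D_yu(x)=\int_0^1e\cdot\nabla u(x+\tau y)\,d\tau$, we have
\[ |Z(x,y)|\leq CM|y|^{s+\alpha},\qquad |Z(x,y)-Z(x',y)|\leq CM|x-x'|^{s+\alpha}. \]
Use the first bound where $|y|<|x-x'|$ and the second elsewhere. Each region contributes at most $CM|x-x'|^\alpha$.
\end{proof}

The $j$-th derivative of the integral in \eqref{e:Hchart} with respect to $\vp$ is of the same type, with $Q=\partial_\xi^j\bar A(x,r,e,\xi_0)\,\xi_1\cdots\xi_j$. By Taylor's formula, $\F$ is therefore a smooth map from $C^{\sigma+\alpha}$ to $C^\alpha$, and its derivatives are bounded on bounded sets. The bounds at a given $\vp$ involve $G$ only on the range of $H$. Compare \cite{CFW}, where the smoothness of $H$ on spherical graphs is established.

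\section{Extending the speed to negative curvatures}

We will approximate rough sets by smooth ones whose curvature may change sign. For this we need a speed that is finite on all of $\R$ and keeps the convexity and scaling properties of $H^{-\beta}$.

\begin{lemma}\label{l:G}
For each $\eps\in(0,1]$ there is a smooth convex bijection $G_\eps:\R\to(0,\infty)$ with $G_\eps'<0$ such that
\begin{gather*}
G_\eps(H)=H^{-\beta}\ \text{ for }H\geq\eps,\qquad G_\eps(H)\leq H^{-\beta}\ \text{ for }H>0,\\
-G_\eps\leq H|G_\eps'|\leq\beta G_\eps\ \text{ on }\R .
\end{gather*}
\end{lemma}

\begin{proof}
Take a smooth function $0\leq\eta\leq1$ that vanishes on $(-\infty,1/2]$ and equals $1$ on $[1,\infty)$. Define $g$ by
\[ g(1)=1,\qquad g'(H)=-\beta\exp\Big((1+\beta)\int_H^1\frac{\eta(\tau)}{\tau}\,d\tau\Big). \]
Then $g$ is convex and equals $H^{-\beta}$ on $[1,\infty)$. Also $|g'|\leq\beta H^{-1-\beta}$ on $(0,1)$, which gives $g\leq H^{-\beta}$ there. The function $H|g'|-\beta g$ has derivative $(1+\beta)(1-\eta)|g'|\geq0$ and vanishes for $H\geq1$, so it is nonpositive. For $H\leq0$ we have $g=g(0)+|H||g'|$. We set $G_\eps(H)=\eps^{-\beta}g(H/\eps)$.
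\end{proof}

When $G=G_\eps$, the zero order coefficient in \eqref{e:lin} satisfies
\begin{equation}\label{e:ell}
p\psi\leq\ell\leq2\psi,\qquad\text{with }\ell=p\psi\text{ where }H\geq\eps .
\end{equation}

\section{Linear estimates on the sphere}

Here we collect the three linear results that we need. They are known in $\R^n$, and we only have to transfer them. Consider operators on $S^n$ that in each chart, for $x\in B_3$, have the form
\begin{equation}\label{e:class}
\LL v=\int_{B_1}\big(v(x+y)-v(x)-y\cdot\nabla v(x)\big)\frac{m(t,x,y)}{|y|^{n+\sigma}}\,dy+q(t,x)\cdot\nabla v+\mathcal Rv .
\end{equation}
We assume that $\lambda\leq m\leq1/\lambda$, and that $\mathcal R$ is linear with $|\mathcal Rv|\leq\lambda^{-1}\sup_{S^n}|v|$. The kernel need not be even. We say that $\LL$ has $C^\alpha$ coefficients if $m$ and $q$ are $C^\alpha$ in $x$ and $\mathcal R$ is bounded on $C^\alpha$, uniformly in the other variables.

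The operator $\F'[\vp]$ is of this form, with
\[
m=a\,A(x,|y|,e,D_y\vp),\qquad q=b+a\,\PV\int_{B_1}e\,A(x,|y|,e,D_y\vp)\frac{dy}{|y|^{n+s}} ,
\]
where $b$ is written in coordinates. Suppose that $|\vp|+|\nabla\vp|\leq\Lambda$ and that $H$ takes values in a compact interval $I$. Then $\lambda$ depends only on $\Lambda$ and $G|_I$, and Lemma \ref{l:odd} gives
\begin{equation}\label{e:drift}
|q|\leq C\big(1+\norm\vp_{\sigma+\alpha}\big),
\end{equation}
with $C$ depending on the same data and on $\alpha$. A bound on $\norm\vp_{\sigma+\alpha}$ also controls the $C^\alpha$ norms of the coefficients.

\begin{thm}\label{t:schauder}
Let $\LL$ have $C^\alpha$ coefficients, and let $T\leq1$. For every $f$ that is bounded in $C^\alpha$ on $[0,T]$, the problem $v_t-\LL v=f$, $v(0)=0$, has a unique solution that is bounded in $C^{\sigma+\alpha}$, and
\[ \sup_t\norm v_{\sigma+\alpha}\leq C\sup_t\norm f_\alpha . \]
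Moreover, if $v\in C^{\sigma+\alpha}$ and $m$ do not depend on time, and the integral in \eqref{e:class} equals $f$ in $B_3$, then
\[ \norm v_{C^{\sigma+\alpha}(B_{1/2})}\leq C\big(\norm f_{C^\alpha(B_3)}+\norm v_{C^{1+\alpha}(B_4)}\big). \]
\end{thm}

\begin{proof}
Mikulevi\v cius and Pragarauskas \cite[Theorem 4]{MP} prove the first statement in $\R^n$, for the integral in \eqref{e:class} taken over all $y\in\R^n$. We put $m=1$ for $|y|\geq1$, and interpolate $m$ to $1$ between $|x|=2$ and $|x|=3$. Let $\zeta$ be a cutoff supported in $B_1$ and equal to $1$ in $B_{1/2}$. The new operator applied to $\zeta v$ differs from $\zeta$ times the integral in \eqref{e:class} by a term whose $C^\alpha$ norm is at most $C\norm v_{C^{1+\alpha}(B_4)}$. Applying the Euclidean estimate to $t\zeta v$ gives the second statement.

For the first statement we apply it to $\zeta v$ in each chart and absorb $\norm v_{1+\alpha}$ by interpolation. This bounds $N(t)=\sup_{[0,t]}\norm v_{\sigma+\alpha}$ by $C\sup_{[0,t]}(\norm f_\alpha+\norm v_{L^\infty})$. The equation gives $\norm{v(t)}_{L^\infty}\leq C\int_0^t(N+\norm f_\alpha)$, and Gronwall's inequality yields the estimate.

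The operator $L_0$, which is $L_\vp$ for $\vp=0$, is diagonal in spherical harmonics. Its Cauchy problem is solved by approximating $f$ with polynomials and using the estimate. Existence for $\LL$ follows by the method of continuity along $\tau\LL+(1-\tau)L_0$.
\end{proof}

\begin{thm}\label{t:holder}
There is $\gamma_1=\gamma_1(n,s,\lambda)>0$ with the following property. Let $v$ be a smooth solution of $v_t=\LL v$ on $S^n\times[t-r^\sigma,t]$, where $r\leq1/4$ and $r^s\sup|q|\leq1$. Then for $\alpha\leq\gamma_1$,
\[ \norm{v(t)}_\alpha\leq C(n,s,\lambda)\,r^{-\alpha}\sup|v| . \]
\end{thm}

\begin{proof}
Schwab and Silvestre \cite[Theorem 1.1]{SS} prove an interior H\"older estimate in the unit cylinder, for measurable kernels comparable to $|y|^{-n-\sigma}$, a bounded drift and a bounded right hand side. The kernels need not be even, since $\sigma>1$. We extend $m$ as before, cut $v$ off outside $B_2$, and move the resulting bounded terms and $\mathcal Rv$ to the right hand side. After rescaling a cylinder of radius $r$ to unit size, the drift is $r^sq$, so their estimate applies.
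\end{proof}

\begin{thm}\label{t:dg}
Let $K(\theta,\omega)=K(\omega,\theta)$ be comparable to $d^{-n-\sigma}$. Let $w$ be smooth, and suppose that $\PV\int(w(\omega)-w(\theta))K\,d\omega=f$. Then for some $\gamma_0\in(0,1)$ and all $r\leq1$,
\[ |w(\omega)-w(\theta)|\leq C(d/r)^{\gamma_0}\big(\sup|w|+r^\sigma\sup|f|\big). \]
\end{thm}

\begin{proof}
In $\R^n$ this is the De Giorgi estimate for symmetric kernels \cite[Theorem 2.4]{Co}. For $n=1$ it follows directly from the Caccioppoli inequality and the embedding of $H^{\sigma/2}$ into a H\"older space. In a chart we multiply the equation by $J(x)$, which gives the symmetric kernel $KJ(x)J(x')$. We replace this kernel by $|x-x'|^{-n-\sigma}$ outside $B_4\times B_4$, and cut $w$ off outside $B_3$. The right hand side changes in $B_2$ by at most $C\sup|w|$.
\end{proof}

\section{The curvature is bounded}

In this section $\vp$ is a smooth solution of \eqref{e:flow} on $[0,T]$ with $G=G_\eps$. We begin with the bounds that come from the maximum principle. Then we prove a bound on $H$ that does not depend on its initial values.

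\begin{lemma}\label{l:max}
The following estimates hold.
\begin{enumerate}
\item $\vp$ is increasing in $t$, and $R=e^{\max\vp}$ satisfies $R'\leq h^{-\beta}R^{1-p}$.
\item $\max|\nabla\vp|$ is nonincreasing.
\item $\displaystyle\frac1{2t+1/\min\psi(0)}\leq\psi\leq\frac1{pt+1/\max\psi(0)}$.
\end{enumerate}
If $H\geq\eps$ throughout, then $2t$ may be replaced by $pt$, and $r=e^{\min\vp}$ satisfies $r'\geq h^{-\beta}r^{1-p}$.
\end{lemma}

\begin{proof}
At a maximum of $\vp$ we have $W=1$ and $H\geq he^{-s\vp}$. At a minimum the inequality is reversed. This gives the statements about $R$ and $r$.

For orthonormal vectors $e_1,e_2$ let $X(\theta)=(e_1\cdot\theta)e_2-(e_2\cdot\theta)e_1$. The maximum of $X\vp$ over these fields and over $\theta$ equals $\max|\nabla\vp|$. It does not increase, because $X\vp$ solves the linearized equation and $\ell\geq0$.

Finally, $\psi_t\leq-\ell\psi$ at a maximum of $\psi$, and $\psi_t\geq-\ell\psi$ at a minimum. We conclude with \eqref{e:ell}.
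\end{proof}

\begin{lemma}\label{l:average}
Let $|\vp|+|\nabla\vp|\leq\Lambda$, $0<r\leq1$ and $\zeta(\theta)=(1-|\theta-\theta_0|/r)^+$. Then
\[ \int_{S^n}\zeta H\leq C(\Lambda)\,r^{-s}\int_{S^n}\zeta . \]
\end{lemma}

\begin{proof}
We multiply \eqref{e:Hgraph} by $\eta=\zeta e^{-s\vp}$ and integrate. By \eqref{e:P0}, the terms $h$ and $P-P_0$ contribute at most $Cr^n$. Since $P_0$ is odd, we can exchange $\theta$ and $\omega$ in the remaining term. Its absolute value is then at most
\[
C\iint\frac{|\eta(\theta)-\eta(\omega)|}{d^{n+s}}\,d\omega\,d\theta
\leq Cr^n\int_{S^n}\frac{\min(d/r,1)}{d^{n+s}}\,d\omega\leq Cr^{n-s}.
\]
This proves the lemma, because $\int\zeta$ is comparable to $r^n$.
\end{proof}

\begin{prop}\label{p:instant}
Assume that $p>0$ and that $|\vp|+|\nabla\vp|\leq\Lambda$ on $[0,T]$. Then
\[ c\min(t,1)^{s\beta/p}\leq\psi\leq\frac1{pt}, \]
where $c>0$ depends only on $n,s,\beta$ and $\Lambda$. In particular, given $\tau>0$ there is a compact interval $I\subset(0,\infty)$, depending only on these data and $\tau$, such that $H\in I$ for $t\geq\tau$ whenever $\eps\leq\min I$.
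\end{prop}

\begin{proof}
The upper bound is in Lemma \ref{l:max}. For the lower bound, let $\mu(t)=\min\psi$ be attained at $\theta_0$, and take $\zeta$ as in Lemma \ref{l:average}. The function $G_\eps$ is convex and decreasing, so Jensen's inequality gives
\[
\int\zeta\psi\geq c\int\zeta\,G_\eps(H)\geq c\,G_\eps(Cr^{-s})\int\zeta=c_1r^{s\beta}\int\zeta .
\]
Here we took $C\geq1$, so that $Cr^{-s}\geq\eps$.

Suppose that $\mu$ is small, and choose $r\leq1$ with $c_1r^{s\beta}=2\mu$. Since $\psi-\mu\geq0$ everywhere,
\[
L_\vp\psi(\theta_0)\geq c\,r^{-n-\sigma}\int\zeta\,(\psi-\mu)\geq c\,r^{-\sigma}\mu=c\,\mu^{1-\frac1\beta-\frac1{s\beta}} .
\]
At $\theta_0$ the value $G_\eps(H)$ is comparable to $\mu$. Hence $H>1\geq\eps$ there, and $a\geq c\mu^{1+1/\beta}$. The equation for $\psi$ and \eqref{e:ell} now give, for almost every $t$ at which $\mu$ is small,
\[ \mu'\geq c\,\mu^{2-\frac1{s\beta}}-2\mu^2\geq c\,\mu^{1-\frac p{s\beta}} . \]
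Thus $(\mu^{p/(s\beta)})'\geq c$ whenever $\mu$ is below a fixed constant. This proves the lower bound. The last statement follows from $G_\eps(H)=e^\vp\psi/W$.
\end{proof}

\section{Lipschitz graphs of bounded curvature are $C^{1,\gamma}$}

The estimates in this section hold at each fixed time. Results of this kind are known for Euclidean graphs \cite{FV,Fa}. We give short proofs because we need the linear dependence on $\norm H_\alpha$ in Lemma \ref{l:elliptic}.

\begin{lemma}\label{l:c1gamma}
Let $\vp$ be smooth, with $|\vp|+|\nabla\vp|+|H|\leq\Lambda$. Then $\norm\vp_{1+\gamma}\leq C$, where $\gamma>0$ and $C$ depend only on $n,s$ and $\Lambda$.
\end{lemma}

\begin{proof}
By \eqref{e:Hgraph} and \eqref{e:P0}, the function $\PV\int P_0(\vp(\omega)-\vp(\theta),d)\,d\omega$ is bounded by a constant. Let $O$ be a rotation by a small angle $\vartheta$ in a plane. The same bound holds with $\vp\circ O$ in place of $\vp$. Subtracting, we see that $w=\vp\circ O-\vp$ solves an equation as in Theorem \ref{t:dg}, with $|f|\leq C$ and
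\[ K(\theta,\omega)=\int_0^1\kappa_0\big((\vp+\tau w)(\omega)-(\vp+\tau w)(\theta),d\big)\,d\tau . \]
This kernel is symmetric because $\kappa_0$ is even. Since $|w|\leq\Lambda\vartheta$, the choice $r=\vartheta^{1/\sigma}$ gives
\[ |\vp(O^2\theta)-2\vp(O\theta)+\vp(\theta)|=|w(O\theta)-w(\theta)|\leq C\vartheta^{1+\gamma_0s/\sigma}. \]
This bounds the second differences of $\vp$ along all great circles. The lemma follows with $\gamma=\gamma_0s/\sigma$.
\end{proof}

\begin{lemma}\label{l:elliptic}
Under the same hypotheses, for $\alpha\leq\gamma$ we have
\[ \norm\vp_{\sigma+\alpha}\leq C(\Lambda,\alpha)\big(1+\norm H_\alpha\big). \]
\end{lemma}

\begin{proof}
In \eqref{e:Hchart} we write
\[
\bar A(x,|y|,e,D_y\vp)=\bar A(x,|y|,e,e\cdot\nabla\vp)+(D_y\vp-e\cdot\nabla\vp)\,m(x,y),
\]
where $m$ is the average of $A(x,|y|,e,\xi)$ over $\xi$ between $e\cdot\nabla\vp(x)$ and $D_y\vp(x)$.

The first term is odd in $e$ when its argument $|y|$ is replaced by $0$. Its principal value integral is therefore a smooth function of $(x,\nabla\vp(x))$, which is bounded in $C^\gamma$ by Lemma \ref{l:c1gamma}.

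The second term gives the integral in \eqref{e:class} applied to $\vp$. Its kernel $m$ is bounded above and below, and is $C^\gamma$ in $x$, with constants that depend only on $\Lambda$. We conclude with the second part of Theorem \ref{t:schauder}.
\end{proof}

\section{Solutions with bounded curvature are smooth}

Lemma \ref{l:elliptic} reduces the regularity problem to a H\"older estimate for $\psi$. We would like to use Theorem \ref{t:holder}, but by \eqref{e:drift} the drift is only bounded by the norm $M=\norm\vp_{\sigma+\alpha}$ that we are trying to estimate. However, a drift of size $M$ is negligible below the scale $M^{-1/s}$. At that scale the H\"older estimate costs only a factor $M^{\alpha/s}$, and this can be absorbed if $\alpha<s$.

\begin{prop}\label{p:smooth}
Let $\vp$ be a smooth solution of \eqref{e:flow} on $[0,T]$. Suppose that $|\vp|+|\nabla\vp|\leq\Lambda$ and that $H$ takes values in a compact interval $I$. Then $\norm{\vp(t)}_{C^k}\leq C$ for $0<\tau\leq t\leq T$, where $C$ depends only on $n,s,k,\tau,\Lambda$ and $G|_I$.
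\end{prop}

\begin{proof}
By translating time we may assume that $T\leq1$. Fix $\alpha<\min(s,1-s,\gamma,\gamma_1)$ and put
\[ M(t)=1+\sup_{[t,T]}\norm\vp_{\sigma+\alpha}. \]
Let $0<t_1<t_2\leq T$. The function $\psi$ is bounded and solves $\psi_t=\F'[\vp]\psi$. By \eqref{e:drift}, Theorem \ref{t:holder} applies at every time $t\geq t_2$ with
\[ r=c\min\big\{(t_2-t_1)^{1/\sigma},\,M(t_1)^{-1/s}\big\}. \]
It gives $\norm{\psi(t)}_\alpha\leq Cr^{-\alpha}$. We have $G(H)=e^\vp\psi/W$, where $W$ is bounded in $C^\gamma$ and $G'$ is bounded away from zero on $I$. So $\norm{H(t)}_\alpha\leq Cr^{-\alpha}$ as well. Lemma \ref{l:elliptic} and Young's inequality now give
\[
M(t_2)\leq C(t_2-t_1)^{-\alpha/\sigma}+CM(t_1)^{\alpha/s}\leq\tfrac12M(t_1)+C(t_2-t_1)^{-\alpha/\sigma}.
\]
We iterate along the times $2^{-j}\tau$. Since $M(0)$ is finite and $\alpha<\sigma$, we obtain $M(\tau)\leq C\tau^{-\alpha/\sigma}$.

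Thus $\F'[\vp]$ has $C^\alpha$ coefficients away from $t=0$. Let $X^k$ denote any product of $k$ infinitesimal rotations. The function $v=X^k\vp$ solves $v_t-\F'[\vp]v=f$, where $f$ is a sum of terms
\[ \F^{(j)}[\vp](X^{k_1}\vp,\dots,X^{k_j}\vp),\qquad j\geq2,\quad k_i<k . \]
Suppose that all derivatives $X^i\vp$ with $i<k$ are bounded in $C^{\sigma+\alpha}$ away from $t=0$. Then $v$ and $f$ are bounded in $C^\alpha$ there. Theorem \ref{t:schauder}, applied to $v$ times a cutoff in time, bounds $v$ in $C^{\sigma+\alpha}$. The proposition follows by induction.
\end{proof}

\begin{prop}\label{p:global}
For $G=G_\eps$ and any smooth $\vp_0$, equation \eqref{e:flow} has a unique smooth solution on $[0,\infty)$ with $\vp(0)=\vp_0$.
\end{prop}

\begin{proof}
Let $\LL=\F'[\vp_0]$, and let $S$ be the solution operator of Theorem \ref{t:schauder}. We look for $\vp=\vp_0+v$, where
\[ v=S\big(\F[\vp_0+v]-\LL v\big) \]
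in the space of functions bounded in $C^{\sigma+\alpha}$ on $[0,T]$. The derivative of the right hand side is $O(\norm v)$, uniformly for $T\leq1$. Its value at $v=0$ is bounded in $C^{\sigma+\alpha'}$ for $\alpha<\alpha'<1-s$ and is $O(T)$ in $L^\infty$. By interpolation it is small in $C^{\sigma+\alpha}$ when $T$ is small. So the map is a contraction of a small ball.

To see that the solution is smooth we use Angenent's parameter trick \cite{An}. Replace $\vp_0$ by $\vp_0\circ O$ for a rotation $O$ near the identity, keeping $\LL$ fixed. The map is still a contraction and depends smoothly on $O$. Its fixed point is $v\circ O$. Hence $O\mapsto\vp\circ O$ is smooth, which means that $\vp$ is smooth in $\theta$. Smoothness in $t$ follows from the equation.

The difference of two solutions solves a linear equation whose operator is an average of operators \eqref{e:lin}. The maximum principle gives uniqueness.

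On any bounded time interval, Lemma \ref{l:max} bounds $\vp$, $\nabla\vp$, $\psi$ and $1/\psi$. Therefore $H$ stays in a compact interval. By Proposition \ref{p:smooth}, $\vp$ has a smooth limit at the end of the time interval, and the solution can be continued.
\end{proof}

We now have everything that is needed for smooth initial data.

\begin{proof}[Proof of Theorem \ref{t:main}]
The boundary of $E$ is the radial graph of a smooth function $\vp_0$. Take $\eps<\min H_E$ and solve \eqref{e:flow} with $G=G_\eps$. The initial value of $\psi$ does not depend on $\eps$. So Lemma \ref{l:max} gives $G_\eps(H)\leq C(T)$ on $[0,T]$, with a constant independent of $\eps$. For small $\eps$ this forces $H\geq\eps$, and $\vp$ solves \eqref{e:main} on $[0,T]$. By uniqueness these solutions agree, so they define a global one. Uniqueness among all smooth families of sets follows from Lemma \ref{l:barrier} below, whose proof is independent of this one.

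By Lemma \ref{l:max}, the oscillation of $\vp$ is bounded and $R(t)\to\infty$. The lemma also shows that $\psi$ is comparable to $R^{-p}$. Indeed, both are comparable to $1/(1+t)$ if $p>0$, and to $1$ if $p=0$. It follows that
\[ c\leq e^{s\vp}H\leq C\qquad\text{for all }t\geq0 . \]
For $t\geq1$, the function $\vp(t+R(t)^pt')-\log R(t)$ solves the same equation in $t'$. It satisfies the hypotheses of Proposition \ref{p:smooth} on a fixed interval $[-c,0]$, with uniform constants. Hence $\vp-\log R$ is bounded in every $C^k$, uniformly in time.

Let $N(t)=\max|\nabla\vp|$. As in Lemma \ref{l:max}, it is the value of some $v=X\vp$ at a maximum point $\theta_0$. The function $v$ has mean zero on the sphere and $\kappa\geq c$, so
\[ L_\vp v(\theta_0)\leq-c\int_{S^n}(N-v)\leq-cN . \]
Moreover $a=2\beta\psi/(e^{s\vp}H)\geq cR^{-p}$. Therefore $N'\leq-cR^{-p}N$, while $(\log R)'\leq CR^{-p}$. This gives $N\leq CR^{-2\delta}$ for some $\delta>0$. By interpolation, $\norm{\vp-\log R}_{C^k}\leq C_kR^{-\delta}$ for every $k$.
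\end{proof}

\section{Weak solutions become star-shaped and smooth}\label{s:weak}

We define the weak flow by comparison with smooth sets, following De Giorgi's theory of barriers \cite{BN}.

A \emph{subsolution} is a smooth family of compact sets $F_t$ with smooth boundary, for $t$ in an interval $[t_1,t_2]\subset[0,\infty)$, such that $V(H^+)^\beta<1$ on $\partial F_t$. This places no restriction on the velocity where $H\leq0$. A \emph{barrier} is a family of sets $U_t$, $t\geq0$, such that $F_{t_1}\subset U_{t_1}$ implies $F_{t_2}\subset U_{t_2}$ for every subsolution. An intersection of barriers is a barrier. We let $\M_t(E)$ be the smallest barrier that contains $E$ at time $0$.

\begin{lemma}\label{l:barrier}
Let $E$ be open.
\begin{enumerate}
\item The sets $\M_t(E)$ are open and increase with $E$. They satisfy $\M_0(E)=E$, $\M_{t+t'}(E)=\M_t(\M_{t'}(E))$ and
\[ \M_{\lambda^pt}(z+\lambda E)=z+\lambda\M_t(E)\qquad\text{for }\lambda>0,\ z\in\R^{n+1}. \]
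\item Let $E_t$, $0\leq t\leq T$, be a smooth family of bounded open sets with $E_0=E$. If $V(H^+)^\beta\leq1$, then $E_t\subset\M_t(E)$. If $H>0$ and $V\geq H^{-\beta}$, then $E_t\supset\M_t(E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Translates of subsolutions are subsolutions, so the interior of a barrier is a barrier. Hence $\M_t(E)$ is open. A time shift of a barrier is a barrier, and so is the concatenation of two barriers when the second starts from a set containing the final set of the first. This gives the semigroup property. The other assertions in the first part follow from the definition and the scaling of $H$.

Suppose that $V(H^+)^\beta\leq1$. For $\delta>0$, the closed inner parallel sets of $E_{(1-\delta)t}$ at a sufficiently small distance form a subsolution that starts inside $E$. Letting the distance and then $\delta$ tend to zero, we get $E_t\subset\M_t(E)$.

Suppose now that $H>0$ and $V\geq H^{-\beta}$. If a subsolution $F_t$ inside $E_t$ touched $\partial E_t$ for the first time, then at the contact point $H_F\geq H_E>0$ and $V_F\geq V_E$. This would give $V_F\geq H_E^{-\beta}\geq H_F^{-\beta}$, which is impossible. So $E_t$, continued by $\R^{n+1}$ after time $T$, is a barrier.
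\end{proof}

In the classical setting, eventual star-shapedness can be proved by Alexandrov reflection \cite{Ha}. When $p>0$ we can use scaling instead. The argument is in the spirit of B\'enilan and Crandall \cite{BC} and of Smoczyk \cite{Sm}.

\begin{lemma}\label{l:star}
Let $p>0$, and let $E\subset B_{\rho_1}$ be a union of open balls of radius $\rho_0$. Put $v_0=h^{-\beta}\rho_0^{s\beta}$. Then for $t>\rho_1/(pv_0)$, the set $\M_t(E)$ is bounded and star-shaped with respect to every point of the ball $|z|<pv_0t-\rho_1$.
\end{lemma}

\begin{proof}
Comparison with an expanding ball shows that $\M_t(E)$ is bounded. A ball of radius at least $\rho_0$ expands with speed at least $v_0$. Hence
\begin{equation}\label{e:expand}
\M_{t'}(E)\supset E+B_{v_0t'}\qquad\text{for all }t'>0 .
\end{equation}
Let $|z|<pv_0t-\rho_1$, $\lambda\in(0,1)$ and $\Phi(x)=z+\lambda(x-z)$. For $x\in E$,
\[ |\Phi(x)-x|\leq(1-\lambda)(\rho_1+|z|)<(1-\lambda)\,p\,v_0t\leq(1-\lambda^p)\,v_0t . \]
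By \eqref{e:expand}, $\Phi(E)\subset\M_{(1-\lambda^p)t}(E)$. Lemma \ref{l:barrier} then gives
\[ \Phi(\M_t(E))=\M_{\lambda^pt}(\Phi(E))\subset\M_t(E). \]
This holds for every $\lambda\in(0,1)$ and every $z$ in an open ball. In particular that ball lies in $\M_t(E)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:weak}]
Suppose first that $E$ is star-shaped with respect to a ball, which we center at the origin. Then $E=\{r\theta:0\leq r<e^{\vp_0(\theta)}\}$ with $\vp_0$ Lipschitz. Choose smooth functions $\vp_{0,j}<\vp_0$ that converge uniformly to $\vp_0$ and have uniformly bounded gradients. Let $\vp_j$ be the solution given by Proposition \ref{p:global} with $\eps=1/j$ and initial value $\vp_{0,j}$.

By Lemma \ref{l:max}, the functions $\vp_j$ and $\nabla\vp_j$ are uniformly bounded on every interval $[0,T]$. By Proposition \ref{p:instant}, for $\tau\leq t\leq T$ and large $j$ their curvatures lie in a fixed compact subset of $(0,\infty)$, on which $G_{1/j}=H^{-\beta}$. Proposition \ref{p:smooth} then bounds all derivatives away from $t=0$. A subsequence converges to a smooth solution $S_t$ of \eqref{e:main}, defined for $t>0$, with $x\cdot\nu>0$ and $H>0$.

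We claim that $S_t=\M_t(E)$. Since $G_{1/j}(H)\leq H^{-\beta}$ for $H>0$, Lemma \ref{l:barrier} shows that the sets defined by $\vp_j(t)$ lie in $\M_t(E)$. Therefore $S_t\subset\M_t(E)$. On the other hand, $\vp_j(t')\geq\vp_{0,j}$, so $E\subset S_{t'}$ for every $t'>0$. Hence
\[ \M_t(E)\subset\M_t(S_{t'})=S_{t+t'} . \]
Letting $t'\to0$, the open set $\M_t(E)$ lies in the closure of $S_t$, and so in $S_t$.

If $E$ is convex, we can enclose it in smooth convex sets $E'$ arbitrarily close to it. They satisfy the hypotheses of Theorem \ref{t:main}. Since $E\subset\M_t(E)\subset E'_t$, the initial set is attained as $t\to0$. This proves the first part.

For the second part, note that $T_*=\rho_1/(pv_0)$. By Lemma \ref{l:star}, the first part applies to $\M_{t'}(E)$ for every $t'>T_*$, and we conclude by the semigroup property. In both cases the convergence to a sphere follows from Theorem \ref{t:main}, applied from any time after the flow has become smooth.
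\end{proof}

\begin{remark}
The first part of Theorem \ref{t:weak} is false for $\beta=1/s$. Let $K_\vartheta$ be an open circular cone with vertex $0$ and half opening $\vartheta$, and fix $\vartheta_0<\vartheta_1<\pi/2$. By convexity and scaling, $H\geq c|x|^{-s}$ on $\partial K_\vartheta\setminus\{0\}$ for $\vartheta_0\leq\vartheta\leq\vartheta_1$. The cones $K_{\vartheta_0+c^{-1/s}t}$ move with velocity $c^{-1/s}|x|\geq H^{-1/s}$. A smooth set inside such a cone cannot reach its vertex. By the proof of Lemma \ref{l:barrier}, the cones are therefore a barrier until the opening reaches $\vartheta_1$. So if $E\subset K_{\vartheta_0}$ is a bounded convex set with $0\in\partial E$, then $\M_t(E)$ keeps a corner at the origin for a positive time.
\end{remark}

\begin{remark}
Our constants depend on $s$, and we do not claim that they are uniform as $s\to1$. The time $T_*$ tends to infinity as $\beta\to1/s$. For $\beta=1/s$, we leave open whether the weak flow of a general domain is eventually smooth.
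\end{remark}

\end{document}
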